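\documentclass[10pt, oneside]{amsart}

\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, textheight=24.5cm, textwidth=16cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{propintro}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\conlat}{\underline{\mathfrak{B}}}
\renewcommand{\leq}{\leqslant}
\newcommand{\fami}{\mathcal{F}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\Tr}{\mathsf{Tr}^{\mathsf{Gl}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ess}{\rightsquigarrow}
\DeclareMathOperator{\im}{im}

\title{Global transfer systems and minimal counterexamples}
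\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global transfer systems record which transfer maps are available in globally equivariant homotopy theory. Balchin and Barrero proved that, for any family of finite groups, they form the concept lattice of an explicit relation on \emph{endopure} subgroup pairs. We give a short and self-contained proof. It rests on one observation: a pair of least order which lies in one global transfer system but not in another is endopure, and is orthogonal to the second system. With one more lemma we also recover the classification of the join- and meet-irreducible global transfer systems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\fami$ be a family of finite groups, and call a subgroup pair $(H \leq G)$ with $G \in \fami$ a \emph{transfer}. The following collections of transfers were introduced by Barrero \cite{globalNinf, abelian}:

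\begin{defintro}[Definition~\ref{defi:gts}]
A \emph{global $\fami$-transfer system} is a collection of transfers which contains every $(G \leq G)$, is closed under composition, and is closed under taking preimages along all homomorphisms between groups in $\fami$.
\end{defintro}

Their interest comes from global homotopy theory, where they classify global $N_\infty$-operads \cite{globalNinf}. Under inclusion they form a complete lattice $\Tr(\fami)$, which was computed for abelian groups in \cite{abelian}. The corresponding problem for the equivariant transfer systems of a single group goes back to \cite{BBR}, and Balchin and Spitz \cite{BS} approached it through Formal Concept Analysis, which encodes a lattice by a binary relation. To find such a relation in the global setting, Balchin and Barrero \cite{BB} isolated a special class of transfers:

\begin{defintro}[Definition~\ref{defi:endopure}]
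A transfer $(H \leq G)$ is \emph{endopure} if $H \neq G$ and every endomorphism $\phi$ of $G$ satisfying $H \leq \phi^{-1}(H) \lneq G$ is injective.
\end{defintro}

Write $\EP(\fami)$ for the set of isomorphism classes of endopure transfers, and put $(L \leq K) \leq_{\EP} (H \leq G)$ when no homomorphism $\phi \colon G \to K$ satisfies $H \leq \phi^{-1}(L) \lneq G$. The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem~4.34]{BB}:

\begin{thmintro}[Theorem~\ref{thm:main}]
For every family $\fami$ of finite groups, the assignment $T \mapsto (A_T, B_T)$, where
\begin{align*}
A_T &= \{(L \leq K) \in \EP(\fami) \mid (L \leq K) \in T\},\\
B_T &= \{(H \leq G) \in \EP(\fami) \mid (H' \leq G) \notin T \text{ whenever } H \leq H' \lneq G\},
\end{align*}
is an isomorphism from $\Tr(\fami)$ to the concept lattice $\conlat(\EP(\fami), \EP(\fami), {\leq_{\EP}})$.
\end{thmintro}

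The original proof passes through the irreducible elements of $\Tr(\fami)$. Three inductions on the index show that there are enough of them. The join-irreducibles and the meet-irreducibles are then classified separately, using minimal generators and minimal antigenerators, and the fundamental theorem of Formal Concept Analysis finishes the argument.

We instead compare two global transfer systems directly. For a transfer $x = (H \leq G)$, call $|G|$ its \emph{order}, and let $x^\perp$ consist of those $(L \leq K)$ such that every homomorphism $G \to K$ sending $H$ into $L$ sends all of $G$ into $L$.

\begin{propintro}[Proposition~\ref{prop:key}]
Let $S$ and $T$ be global transfer systems, and let $e$ be a transfer of least order in $T \setminus S$. Then $S \subset e^\perp$ and $e$ is endopure.
\end{propintro}

This takes a few lines to prove, and the theorem follows formally. The argument does not involve irreducible elements, indices, an explicit description of generated transfer systems, or any result of Formal Concept Analysis. The classification of irreducibles is of interest in its own right, and we deduce it afterwards from a single lemma which serves for both joins and meets:

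\begin{thmintro}[Theorem~\ref{thm:irreducibles}]
Sending $e$ to the global transfer system that it generates (resp., to $e^\perp$) gives a bijection from $\EP(\fami)$ to the join-irreducible (resp., meet-irreducible) elements of $\Tr(\fami)$.
\end{thmintro}

Both theorems are due to Balchin and Barrero, as is the construction $x^\perp$. Our method is adapted from the theory of torsion classes of modules, surveyed in \cite{Thomas}. Global transfer systems behave like torsion-free classes, and endopure transfers like \emph{bricks}, the modules whose endomorphism ring is a division ring. Bricks label the irreducible torsion classes by Barnard, Carroll and Zhu \cite[Theorem~1.5]{BCZ} and Demonet, Iyama, Reading, Reiten and Thomas \cite{DIRRT}, and the module analogue of the main theorem is due to Reading, Speyer and Thomas \cite[Theorem~8.6]{RST}. In particular, the statement of Proposition~\ref{prop:key} has a known counterpart for modules of minimal length, see Ringel \cite[Lemma~7.1]{Ringel}. For related lattice-theoretic results on transfer systems on a finite lattice, see Luo and Rognerud \cite{LR}. Our contribution is to show that the brick argument works for subgroup pairs, although they do not form an abelian category. None of the results cited here is used in the proofs.

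\section{Recollections}

\subsection{Global transfer systems}

Throughout, $\fami$ is a \emph{family}, that is, a non-empty class of finite groups closed under isomorphisms and passage to subgroups. It may contain infinitely many isomorphism types.

A \emph{transfer} is a pair $(H \leq G)$ consisting of a group $G \in \fami$ and a subgroup $H$. Its \emph{order} is $|G|$, and it is \emph{proper} if $H \neq G$. An \emph{isomorphism} from $(H \leq G)$ to $(L \leq K)$ is a group isomorphism $G \to K$ carrying $H$ onto $L$. A \emph{restriction} of $(L \leq K)$ is a transfer $(\phi^{-1}(L) \leq G)$, where $\phi \colon G \to K$ is any homomorphism with $G \in \fami$.

\begin{defi}\label{defi:gts}
A \emph{global $\fami$-transfer system} is a collection $T$ of transfers such that:
\begin{enumerate}
\item $(G \leq G) \in T$ for all $G \in \fami$.
\item If $(M \leq L)$ and $(L \leq K)$ lie in $T$, then so does their \emph{composition} $(M \leq K)$.
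\item Every restriction of a member of $T$ lies in $T$.
\end{enumerate}
\end{defi}

The first two conditions say that $T$ is a partial order refining the subgroup relation, so this agrees with the definition in \cite{BB}. By the third, $T$ is a union of isomorphism classes of transfers.

Any intersection of global transfer systems is again one, where the empty intersection consists of all transfers. Hence they form a complete lattice $\Tr(\fami)$ under inclusion, and each transfer $x$ lies in a smallest global transfer system $\gen{x}$. As in \cite{BB}, we call $T$ \emph{join-irreducible} if $T = \bigvee_{i \in I} T_i$, for an arbitrary set $I$, forces $T = T_i$ for some $i$. \emph{Meet-irreducible} is defined dually.

\subsection{Formal concept analysis}

We need only the basic definition, for which \cite{GW} is a reference. We allow the sets involved to be empty.

\begin{defi}
Let $R \subset X \times Y$ be a relation. For $A \subset X$ and $B \subset Y$ put
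\[
A^\uparrow = \{y \in Y \mid a \mathrel{R} y \text{ for all } a \in A\}, \qquad
B^\downarrow = \{x \in X \mid x \mathrel{R} b \text{ for all } b \in B\}.
\]
The pair $(A,B)$ is a \emph{formal concept} if $A^\uparrow = B$ and $B^\downarrow = A$. The \emph{concept lattice} $\conlat(X,Y,R)$ is the set of formal concepts, ordered by inclusion of their first components.
\end{defi}

\section{Minimal counterexamples are endopure}

\subsection{Essential maps}

In the category of pairs of groups considered by Grandis \cite{Grandis}, a morphism $(H \leq G) \to (L \leq K)$ is a homomorphism $G \to K$ sending $H$ into $L$, and it is \emph{null} if it sends $G$ into $L$. The morphisms which are not null will play the role of non-zero maps of modules.

\begin{defi}
Let $x = (H \leq G)$ and $y = (L \leq K)$ be transfers. An \emph{essential map} $\phi \colon x \to y$ is a homomorphism $\phi \colon G \to K$ with $H \leq \phi^{-1}(L) \lneq G$. Its \emph{image} is the transfer
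\[
\im \phi = (L \cap \phi(G) \leq \phi(G)).
\]
We write $x \ess y$ if there is an essential map $x \to y$, and we let $x^\perp$ be the collection of all $y$ for which there is none.
\end{defi}

The relation $\ess$ depends only on isomorphism classes. It need not be transitive. Two immediate facts will be used repeatedly:
\begin{itemize}
\item If $x$ is proper then its identity is essential, so $x \notin x^\perp$.
\item If $\phi \colon x \to y$ is essential, then $\im \phi$ is proper, it is the restriction of $y$ along the inclusion of $\phi(G)$, and $x \ess \im \phi$.
\end{itemize}

\begin{defi}\label{defi:endopure}
A transfer $e$ is \emph{endopure} if it is proper and every essential map $e \to e$ is injective (equivalently, by finiteness, bijective). The set of isomorphism classes of endopure transfers is denoted $\EP(\fami)$. For $e, f \in \EP(\fami)$ we write $f \leq_{\EP} e$ if $f \in e^\perp$.
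\end{defi}

In \cite{BB} the collection $x^\perp$ is said to be \emph{antigenerated} by $x$. The next lemma is found there too, as Proposition~4.4 and in the proof of Proposition~4.11; we include the verification.

\begin{lemm}\label{lemm:perp}
Let $x = (H \leq G)$ be a transfer.
\begin{enumerate}
\item The collection $x^\perp$ is a global transfer system.
\item A global transfer system $T$ satisfies $T \subset x^\perp$ if and only if $(H' \leq G) \notin T$ whenever $H \leq H' \lneq G$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $(L \leq K) \in x^\perp$ exactly when $\phi(H) \leq L$ implies $\phi(G) \leq L$ for all $\phi \colon G \to K$. This holds if $L = K$. Suppose that $(M \leq L)$ and $(L \leq K)$ lie in $x^\perp$, and that $\phi \colon G \to K$ has $\phi(H) \leq M$. The second transfer gives $\phi(G) \leq L$, and the first then gives $\phi(G) \leq M$. So $x^\perp$ is closed under composition. It is closed under restriction because an essential map from $x$ to the restriction of $y$ along $\theta$, followed by $\theta$, is an essential map $x \to y$.

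(2) If $\phi$ is an essential map from $x$ to $(L \leq K) \in T$, then $H' = \phi^{-1}(L)$ satisfies $H \leq H' \lneq G$ and $(H' \leq G) \in T$. Conversely, given such an $H'$, the identity of $G$ is an essential map from $x$ to $(H' \leq G) \in T$.
\end{proof}

\subsection{Separating two global transfer systems}

We now look at a smallest counterexample to an inclusion $T \subset S$. The two moves in the proof, composing through an intermediate subgroup and passing to an image, occur separately in \cite[Propositions~4.7 and~4.18]{BB}. Minimizing the order over $T \setminus S$ lets us apply both to the same transfer.

\begin{prop}\label{prop:key}
Let $S$ and $T$ be global transfer systems, and let $e = (H \leq G)$ be a transfer of least order in $T \setminus S$. Then $S \subset e^\perp$ and $e$ is endopure.
\end{prop}

\begin{proof}
All restrictions of $e$ lie in $T$, so those of order less than $|G|$ lie in $S$.

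If $(H' \leq G) \in S$ with $H \leq H' \lneq G$, then $(H \leq H')$ is such a restriction, and composing the two gives $e \in S$, a contradiction. Hence $S \subset e^\perp$ by Lemma~\ref{lemm:perp}(2).

Since $e \notin S$, it is proper. If $\phi \colon e \to e$ is essential and not injective, then $\im \phi$ is a restriction of $e$ of smaller order. Thus $\im \phi \in S \subset e^\perp$, which contradicts $e \ess \im \phi$.
\end{proof}

\section{Endopure transfers determine the lattice}

In this section we derive the two theorems of the introduction. The first is completed in \S\ref{subsec:concepts}, and does not depend on \S\ref{subsec:irreducibles}.

\subsection{The concept lattice}\label{subsec:concepts}

By Lemma~\ref{lemm:perp}(2), the two sets attached in the introduction to a global transfer system $T$ are
\[
A_T = \{e \in \EP(\fami) \mid e \in T\}, \qquad B_T = \{e \in \EP(\fami) \mid T \subset e^\perp\}.
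\]
Each of them determines $T$.

\begin{coro}\label{coro:dense}
For every global transfer system $T$ we have
\[
\bigvee_{e \in A_T} \gen{e} \;=\; T \;=\; \bigcap_{e \in B_T} e^\perp.
\]
\end{coro}

\begin{proof}
Call the join $T^-$ and the intersection $T^+$. These are global transfer systems with $T^- \subset T \subset T^+$. By Proposition~\ref{prop:key}, a transfer of least order in $T \setminus T^-$ would belong to $A_T$, and hence to $T^-$. By the same proposition, a transfer $e$ of least order in $T^+ \setminus T$ would belong to $B_T$, giving $e \in T^+ \subset e^\perp$. Both are impossible, so both differences are empty.
\end{proof}

\begin{thm}[{\cite[Theorem~4.34]{BB}}]\label{thm:main}
For every family $\fami$, the map
\[
\varepsilon_\fami \colon \Tr(\fami) \to \conlat(\EP(\fami), \EP(\fami), {\leq_{\EP}}), \qquad T \mapsto (A_T, B_T),
\]
is an isomorphism of complete lattices. Its inverse sends $(A,B)$ to $\bigcap_{e \in B} e^\perp$.
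\end{thm}

\begin{proof}
By the definition of $\leq_{\EP}$, for $A, B \subset \EP(\fami)$ we have
\[
A^\uparrow = \{e \in \EP(\fami) \mid A \subset e^\perp\}, \qquad
B^\downarrow = \Big\{f \in \EP(\fami) \;\Big|\; f \in \bigcap_{e \in B} e^\perp \Big\}.
\]
The first equality of Corollary~\ref{coro:dense} says that a global transfer system contains $A_T$ if and only if it contains $T$. Applied to the systems $e^\perp$, this gives $A_T^\uparrow = B_T$. The second equality gives $B_T^\downarrow = A_T$. So $(A_T, B_T)$ is a formal concept.

The first equality also shows that $T \subset S$ if and only if $A_T \subset A_S$, so $\varepsilon_\fami$ is an order embedding. Finally, given a formal concept $(A,B)$, put $T = \bigcap_{e \in B} e^\perp$. Then $A_T = B^\downarrow = A$, and therefore $B_T = A_T^\uparrow = B$. Thus $\varepsilon_\fami$ is an isomorphism of posets, and as such it preserves all joins and meets.
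\end{proof}

\subsection{Irreducible global transfer systems}\label{subsec:irreducibles}

Corollary~\ref{coro:dense} already shows that each join-irreducible has the form $\gen{e}$, and each meet-irreducible the form $e^\perp$, for some endopure $e$. The converse and the uniqueness of $e$ both come from the following lemma, which is an analogue of the two-acyclicity property in \cite[\S2.2]{RST}.

\begin{lemm}\label{lemm:rigid}
Let $e = (H \leq G)$ and $f = (L \leq K)$ be endopure transfers with $e \ess f$. If $f \in \gen{e}$, or if $f^\perp \subset e^\perp$, then $e \cong f$.
\end{lemm}

\begin{proof}
Choose an essential map $\phi \colon e \to f$ and put $y = \im \phi$. We make two observations.

(a) \emph{If $y \ess e$ then $y \cong e$.} Let $\psi \colon y \to e$ be essential. Then $\psi^{-1}(H)$ is a proper subgroup of $\phi(G)$ containing $L \cap \phi(G)$, so
\[
H \leq \phi^{-1}(L) \leq (\psi\phi)^{-1}(H) \lneq G.
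\]
As $e$ is endopure, $\psi\phi$ is bijective. Hence $\phi$ is injective, and comparing orders in the display gives $H = \phi^{-1}(L)$. So $\phi$ is an isomorphism from $e$ to $y$.

(b) \emph{If $f \ess y$ then $y = f$.} An essential map $f \to y$, followed by the inclusion $\phi(G) \leq K$, is an essential map $f \to f$. As $f$ is endopure this map is bijective, so $\phi(G) = K$.

Suppose that $f \in \gen{e}$. Every proper $z \in \gen{e}$ satisfies $z \ess e$, since otherwise $z \in \gen{e} \subset z^\perp$. In particular $y \ess e$ and $f \ess e$. By (a) we have $y \cong e$. So $f \ess y$, and $y = f$ by (b).

Suppose that $f^\perp \subset e^\perp$. From $e \ess y$ and $e \ess e$ we get $f \ess y$ and $f \ess e$. By (b) we have $y = f$. So $y \ess e$, and $y \cong e$ by (a).
\end{proof}

\begin{thm}[{\cite[Propositions~4.21, 4.32 and~4.33]{BB}}]\label{thm:irreducibles}
The maps $e \mapsto \gen{e}$ and $e \mapsto e^\perp$ are bijections from $\EP(\fami)$ to the sets of join-irreducible and of meet-irreducible elements of $\Tr(\fami)$, respectively. Moreover, $\gen{f} \subset e^\perp$ if and only if $f \leq_{\EP} e$.
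\end{thm}

\begin{proof}
Let $e$ be endopure and $\gen{e} = \bigvee_i T_i$. Since $e \notin e^\perp$, some $T_i$ is not contained in $e^\perp$. By Corollary~\ref{coro:dense} there is $f \in A_{T_i}$ with $e \ess f$. As $f \in T_i \subset \gen{e}$, Lemma~\ref{lemm:rigid} gives $e \cong f$, and so $T_i = \gen{e}$. Thus $\gen{e}$ is join-irreducible.

Let $f$ be endopure and $f^\perp = \bigcap_i T_i$. Since $f \notin f^\perp$, some $T_i$ does not contain $f$. By Corollary~\ref{coro:dense} there is $e \in B_{T_i}$ with $e \ess f$. As $f^\perp \subset T_i \subset e^\perp$, Lemma~\ref{lemm:rigid} gives $e \cong f$, and so $T_i = f^\perp$. Thus $f^\perp$ is meet-irreducible.

Both maps are surjective by Corollary~\ref{coro:dense}. If $e$ and $f$ are endopure with $\gen{e} = \gen{f}$ or $e^\perp = f^\perp$, then $f \notin e^\perp$, so $e \cong f$ by Lemma~\ref{lemm:rigid}. Hence both maps are injective. The last claim holds because $e^\perp$ is a global transfer system.
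\end{proof}

\section{An example}

We illustrate the inverse of $\varepsilon_\fami$ for the family of groups isomorphic to a subgroup of $S_3$. The transfers $a = (1 \leq C_2)$ and $b = (1 \leq C_3)$ are endopure. So is $c = (C_2 \leq S_3)$, because a non-injective endomorphism $\phi$ of $S_3$ kills $C_3$, and therefore has $\phi(S_3) = \phi(C_2)$. An endomorphism with kernel $C_3$ shows that $(1 \leq S_3)$ and $(C_3 \leq S_3)$ are not endopure. Thus $\EP(\fami) = \{a,b,c\}$.

Including a different subgroup of order $2$ into $S_3$ gives $a \ess c$, and including $C_3$ gives $b \ess c$. There are no essential maps between $a$ and $b$, and there are none from $c$ to either of them since $C_2$ normally generates $S_3$. The endopure members of $a^\perp$, $b^\perp$ and $c^\perp$ therefore form the sets $\{b\}$, $\{a\}$ and $\{a,b\}$. By Theorem~\ref{thm:main} the possible sets $A_T$ are the intersections of these, the empty intersection included:
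\[
\varnothing, \quad \{a\}, \quad \{b\}, \quad \{a,b\}, \quad \{a,b,c\}.
\]
This gives five global transfer systems, in agreement with \cite[Table~1]{BB}.

\end{document}
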